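\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The sharp decay rate for the X-ray transform on asymptotically conic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a function must decay in order to be recovered near infinity from its geodesic X-ray transform on an asymptotically conic manifold of dimension at least three. Nothing is assumed about conjugate points, and the function may be a distribution. The threshold is a power $r^{-s_*}$ which depends only on the link. It is $r^{-1}$, the threshold of integrability along geodesics, unless all the geodesics from some point of the link refocus, exactly or approximately. It is also $r^{-1}$ on asymptotically Euclidean spaces.

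The main tools are a meromorphic parametrix for the indicial family and a weighted estimate in which the weight does not depend on the Sobolev order.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n$. The geodesic X-ray transform records the integrals
$$
If(\gamma)=\int f(\gamma(\tau))\,d\tau
$$
of a function over unit speed geodesics. If $M$ is not compact, whether $If$ determines $f$ depends on how fast $f$ decays. This is most visible in the exterior problem, where only geodesics avoiding a large compact set are used. In the Euclidean plane, Helgason's support theorem \cite{Hel} solves this problem for rapidly decreasing functions, while the functions $z^{-j}$, $j\geq2$, show that no fixed power suffices. In $\RR^n$, $n\geq3$, one can work in planes that miss the compact set, and much less decay is needed.

A curved metric has no such planes. Their substitute is the theorem of Uhlmann and Vasy \cite{UV} that for $n\geq 3$ the transform is injective near a strictly convex boundary point; see \cite{2Da,2Db} for the recent extension to surfaces. Vasy and Zachos carried this method to infinity on asymptotically conic manifolds. These are interiors of compact manifolds with boundary on which, near the boundary $Y$,
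\begin{equation}\label{eq:g}
g=\frac{dx^2}{x^4}+\frac{h_x}{x^2},
\end{equation}
with $x=1/r$ a boundary defining function and $h_x$ a smooth family of metrics on $Y$. Melrose's definition \cite{Mel}, used in \cite{VZ}, reduces to \eqref{eq:g} by a change of coordinates \cite[Section~2.1]{GLT}. We work at one end, so the link $(Y,h_0)$ is connected.

\begin{thm}[Vasy and Zachos \cite{VZ}]\label{thm:VZ}
Let $n\geq3$, and assume that no geodesic segment of the link of length $\pi/2$ contains conjugate points. Given $p>0$, if $C$ is large then the geodesics in a collar of infinity determine, through $I$, the restriction to that collar of any $f\in e^{-C/x^{2p}}L^2_g$.
\end{thm}

Jia and Vasy \cite{JV} obtained the analogue for one-forms and 2-tensors. Earlier, Guillarmou, Lassas and Tzou \cite{GLT} had proved injectivity of the global transform on $x^kC^\infty(\overline M)$, $k>n/2+1$, for non-trapping metrics without conjugate points.

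In this paper we remove the hypothesis on the link from Theorem~\ref{thm:VZ} and replace the exponential weight by the optimal power. The non-radial geodesics of the exact cone, $h_x=h_0$, are
\begin{equation}\label{eq:cone}
\theta\mapsto(a\cos\theta,\gamma_\zeta(\theta)),\qquad |\theta|<\pi/2,
\end{equation}
where $a>0$ and $\gamma_\zeta$ is the geodesic of $Y$ with initial vector $\zeta\in SY$. On the cone $I(x^s\phi)=a^{s-1}I_s\phi$, where
$$
I_s\phi(\zeta)=\int_{-\pi/2}^{\pi/2}\cos^{s-2}t\;\phi(\gamma_\zeta(t))\,dt,\qquad\re s>1,
$$
is the \emph{indicial family}. For integer $s$ it appears in \cite[Section~3]{GLT}, where spheres of radius $1/k$ are already singled out. We call a real number $s>1$ a \emph{resonance} if $I_s\phi=0$ for some distribution $\phi\neq0$, a \emph{resonant state}, and we put
$$
s_*(Y)=\sup\big(\{1\}\cup\{\text{resonances}\}\big).
$$
Let $H_b^k$ be the Sobolev space of the cylinder $\RR_\ell\times Y$, $\ell=-\log x$. Near infinity $x^\sigma H_b^0=x^{\sigma-n/2}L^2_g$, and this space contains the measurable functions which are $O(x^{\sigma+\epsilon})$.

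\begin{thm}[See Section~\ref{sec:end}]\label{thm:main}
Let $n\geq3$ and let $g$ be asymptotically conic with link $Y$. Then $s_*(Y)<\infty$, and the following holds for all sufficiently small $x_0$, depending only on $g$. Let $f$ be a distribution on $\{x<x_0\}$ which near $x=0$ lies in $x^\sigma H_b^k$ for some $k\in\RR$ and some
$$
\sigma>s_*(Y).
$$
If $If=0$ on the geodesics contained in $\{x<x_0\}$, then $f=0$.

For $1<\sigma<s_*(Y)$ this statement is false on the exact cone over $Y$.
\end{thm}

Resonances occur only on very special links.

\begin{thm}[See Section~\ref{sec:res}]\label{thm:res}
Let $\dim Y\geq2$ and let $s$ be a resonance.
\begin{enumerate}
\item Some geodesic of $Y$ has conjugate points at distance less than $\pi$.
\item If $s$ is rational with denominator $q$, there is a point $y$ such that every geodesic from $y$ is back at $y$ at time $2q\pi$.
\item If $s$ is irrational, $Y$ is homeomorphic to a sphere. Moreover, there are a point $y$ and times $T_j\to\infty$ such that $\gamma(T_j)\to y$ uniformly over the geodesics $\gamma$ from $y$.
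\end{enumerate}
The resonances of the round sphere of radius $r_0$ are the numbers $r_0^{-1}-2j$, $j\in\NN_0$, which exceed $1$. Thus in this case $s_*=\max(1,r_0^{-1})$.
\end{thm}

By B\'erard-Bergery's theorem \cite[Theorem~7.37]{Besse}, a manifold as in (2) has finite fundamental group, and its rational cohomology ring is generated by one element. The property in (3) is studied in \cite{CKS}. Since $n/2>1$, we obtain:

\begin{crl}\label{cor:main}
Let $n\geq3$, and assume one of the following.
\begin{enumerate}
\item The link has no conjugate points at distance less than $\pi$. This includes all asymptotically Euclidean metrics.
\item The group $\pi_1(Y)$ is infinite, or the ring $H^*(Y;\mathbb Q)$ is not generated by one element.
\end{enumerate}
Then the X-ray transform on a collar of infinity is injective on functions which are $O(r^{-1-\epsilon})$ for some $\epsilon>0$, and on $L^2_g$.
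\end{crl}

The exponent $1$ cannot be lowered, as $r^{-1}$ is not integrable along geodesics. Round spheres show that $\pi$ cannot be lowered in (1), and that no single power works for all links.

\begin{rmk}
Resonant states are smooth unless $s$ is an integer. If the link is a circle the resonances are unbounded, so $n\geq3$ is necessary. As in \cite{VZ}, if the level sets of $x$ continue to a strictly convex foliation of $M$, then Theorem~\ref{thm:main} and \cite{UV} give global injectivity, here for functions in $x^\sigma H^0_b$.
\end{rmk}

\begin{rmk}
We do not compute $s_*$ for every refocusing link, and we do not know whether irrational resonances occur on spheres which are not round. Nor do we treat the endpoint $\sigma=s_*$, or claim a stability estimate at the threshold.
\end{rmk}

\subsection{Analytic ingredients}
Conjugate points can cancel singularities in $If$ \cite{MSU,HU}, and we meet them in each of the three steps of the proof.

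First we use the Mellin transform to show that $f$ decays faster than any power, but only as a distribution whose order grows with the power. This requires a parametrix for $I_s$. Differentiation along the geodesic flow multiplies the weight $\cos^{s-2}t$ by polynomials in $\tan t$, and we choose a polynomial which vanishes at the conjugate points. The use of independent weights to separate conjugate points is familiar from the attenuated transform \cite{HMS}.

Next we recover the lost derivatives. A conjugate point can amplify the frequency of a singularity, and in $H^k$ with $|k|$ large this outweighs any fixed power of $x$. We compensate by testing each covector on geodesics whose slope matches the rate of amplification. The rate is made slowly varying by averaging along the flow, as in the construction of escape functions \cite{FS}.

Finally we prove a Carleman estimate with weights $x^{-\nu}$, $\nu\to\infty$. Here conjugate points are damped exponentially, and the model operator is the Gaussian one of \cite{UV,Va,VZ}.

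\subsection{Conic geometry and refocusing}
The equation $I_s\phi=0$ says that along every geodesic of $Y$ the function $\phi$ has only the frequencies $\pm(s+2j)$, $j\in\NN_0$. A linear function on the sphere of radius $1/s$ is an example. For rational $s$ it follows that $\phi$ is constant on certain wave fronts, and this forces them to collapse to points. For irrational $s$ we use in addition that the positive frequency part of $\phi$ is holomorphic in time.

\section{The indicial family and its resonances}

Let $d=n-1\geq2$. We write $p:SY\to Y$ for the projection, $\Phi_t$ for the geodesic flow and its lift to $T^*SY$, and $X$ for the generator. Then $D=-iX$ is self-adjoint on $L^2(SY)$. We identify $\phi$ with $p^*\phi$, and vectors on $Y$ with covectors.

A covector $\rho\in T^*_\zeta SY$ determines a normal Jacobi field $J_\rho$ along $\gamma_\zeta$ by $\rho(V)=\langle J_\rho',J_V\rangle-\langle J_\rho,J_V'\rangle$, where $J_V$ is the variation field of a vector $V$ in the contact plane. The Wronskian is constant, so
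\begin{equation}\label{eq:jac}
\Phi_t\rho\text{ annihilates the vertical space}\iff J_\rho(t)=0.
\end{equation}
If $\rho=p^*\eta$ at $(y,\omega)$, then $J_\rho(0)=0$ and $J_\rho'(0)=\eta^\perp$, the part of $\eta$ orthogonal to $\omega$.

\subsection{Ray transforms over short segments}
Let $t\mapsto c_\kappa(t)$, $\kappa\in\mathcal K$, be a smooth family of regular curves such that $\kappa\mapsto c_\kappa(t)$ is a submersion. For $\beta$ smooth and compactly supported let
$$
T_\beta u(\kappa)=\int\beta(\kappa,t)\,u(c_\kappa(t))\,dt.
$$
Locally in $t$ this is a Fourier integral operator. Its canonical relation takes a covector $\eta$ at $c_\kappa(t)$ with $\eta(\dot c_\kappa(t))=0$ to its pullback to $\mathcal K$.

The Bolker condition asks that the projection of this relation to $T^*\mathcal K$ be an injective immersion. It is stable under small perturbations of a compact family. It holds on intervals without conjugate points, hence on short intervals, for the three families we use: the geodesics of $Y$, the curves \eqref{eq:cone} continued across $x=0$, and the parabolas \eqref{eq:par} below. The clean composition calculus gives the following standard facts \cite{GS,Ho,FSU,HU,MST}.

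\begin{enumerate}
\item[(F1)] For these families $T_\beta:H^k\to H^{k+1/2}$ is bounded for all $k$. An operator of the same class with vanishing principal symbol gains one more derivative.
\item[(F2)] Let $Q$ be pseudodifferential of order $m$ with principal symbol $q$, and let the Bolker condition hold over its microsupport, for $t$ in the support of $\beta$. Then $T_\beta^*QT_\beta$ is pseudodifferential of order $m-1$. Its principal symbol at $\eta$ is $2\pi\int q\,|\beta|^2\delta(\eta(\dot c))$, integrated over the curves through the base point, with $q$ evaluated at the pullback of $\eta$.
\end{enumerate}
The bounds in (F1) and the full symbol in (F2) depend continuously on the curves and on $\beta$ in the $C^\infty$ topology.

\subsection{A meromorphic parametrix}
We have $I_s=m_s(D)p^*$, where
\begin{equation}\label{eq:m}
m_s(\lambda)=\int_{-\pi/2}^{\pi/2}e^{i\lambda t}\cos^{s-2}t\,dt=\frac{2^{2-s}\pi\,\Gamma(s-1)}{\Gamma(\frac{s+\lambda}2)\Gamma(\frac{s-\lambda}2)}.
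\end{equation}
The zeros of $m_s$ are $\pm(s+2\NN_0)$. The functional equations of $\Gamma$ give
\begin{gather}
m_s=\frac{s^2-\lambda^2}{s(s-1)}\,m_{s+2},\label{eq:rec}\\
b_s(\lambda)m_s(\lambda)=\cos\pi\lambda-\cos\pi s,\qquad b_s=\frac{(s-1)\sin\pi s}{2\pi}\,m_{2-s}.\label{eq:three}
\end{gather}

\begin{lem}\label{lem:nonreal}
Let $s$ range over a strip $1<\alpha\leq\re s\leq\alpha'$. There is $N$ such that
\begin{enumerate}
\item $\|\phi\|_{L^2}\leq C|\im s|^{-2}\|I_s\phi\|_{H^N}$ for $\phi\in L^2$ and bounded $s$;
\item $\|\phi\|_{H^k}\leq C_k|s|^N\|I_s\phi\|_{H^{k+N}}$ for $\phi\in H^k$ and $|\im s|\geq C_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:rec} to $m_{2-s}$ until the power of the cosine has positive real part. The resulting poles are simple and are cancelled by $\sin\pi s$. Hence $b_s(D):H^{k+N}\to H^k$ has norm $O(|s|^Ne^{\pi|\im s|})$. By \eqref{eq:three},
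$$
(\cos\pi D-\cos\pi s)\phi=b_s(D)I_s\phi.
$$
Now (1) follows from $|\cos\pi\lambda-\cos\pi s|\geq2\sinh^2(\pi\im s/2)$ for real $\lambda$. For (2), use that $\cos\pi D$ is bounded on $H^k(SY)$, while $|\cos\pi s|\geq\sinh(\pi|\im s|)$.
\end{proof}

\begin{prp}\label{prp:par}
There are $N$ and operators $E(s):H^{k+N}(SY)\to H^k(Y)$ and $R(s):H^k(Y)\to H^{k+1}(Y)$, for all $k$, such that
$$
E(s)I_s=1-R(s).
$$
They are meromorphic in $\re s>1$, with finitely many poles, all at integers. There are no poles if conjugate points in $Y$ are more than $\pi/2$ apart.
\end{prp}

\begin{proof}
On $(-\pi/2,\pi/2)$ the function $\partial_t^j\cos^{s-2}t$ is $\cos^{s-2}t$ times a polynomial in $\tan t$ of degree $j$, with leading coefficient $\pm(s-2)\cdots(s-j-1)$. Hence there are polynomials $Q_j(s,X)$ in $X$, rational in $s$ with poles only in $\{2,\dots,j+1\}$, such that
$$
Q_j(s,X)I_s=\int k_j(t)\,e^{tX}p^*\,dt.
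$$
Here $k_j$ is a distribution supported in $[-\pi/2,\pi/2]$ and equal to $\cos^{s-2}t\,\tan^jt$ in the interior.

Fix $(y,\eta)\in T^*Y\setminus0$. As $d\geq2$, we can choose a unit vector $\omega\perp\eta$. Let $\rho_0=\Phi_{-t_0}(p^*\eta)$, with $p^*\eta$ taken at $(y,\omega)$, and choose $t_0$ small so that $J_{\rho_0}(\pm\pi/2)\neq0$. Let $t_0,t_1,\dots,t_m$ be the zeros of $J_{\rho_0}$ in $(-\pi/2,\pi/2)$. They are nondegenerate minima of $|J_{\rho_0}|^2$. They therefore continue to smooth functions $t_i(\rho)$, homogeneous of degree $0$ on a conic neighborhood of $\rho_0$, which include all the zeros of $J_\rho$ in $[-\pi/2,\pi/2]$.

Let $B$ be a microlocal cutoff to this neighborhood, with symbol $b\geq0$ and $b(\rho_0)>0$. Define symbols $b_j$ by
$$
\sum_{j=0}^mb_j(s,\rho)z^j=b(\rho)\cos^{2-s}t_0(\rho)\prod_{i=1}^m\frac{z-\tan t_i(\rho)}{\tan t_0(\rho)-\tan t_i(\rho)}.
$$
Quantize them to operators $B_j(s)$ microsupported in the same neighborhood, and let $A(s)=\sum_jB_j(s)Q_j(s,X)I_s$.

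Split the $t$-integral in $A(s)$ by a partition of unity. By \eqref{eq:jac}, the parts away from the $t_i$, including those at the endpoints, are smoothing. The part near $t_i$, $i\geq1$, has vanishing principal symbol. The part near $t_0$ has the same principal symbol as $BT_\chi$, where $\chi(t)$ is a cutoff equal to $1$ near $t_0$. By (F1),
$$
T_\chi^*A(s)-T_\chi^*BT_\chi:H^k\to H^{k+2}.
$$
By (F2), $T_\chi^*BT_\chi$ has order $-1$, and its principal symbol is nonnegative, and positive at $(y,\eta)$. Sum over a finite cover of $S^*Y$ and compose with a parametrix of the resulting elliptic operator. This gives $E(s)$. Under the last hypothesis we can take $m=0$.
\end{proof}

Away from the poles, $I_s\phi=0$ implies $\phi=R(s)\phi$, so $\phi$ is smooth. By Lemma~\ref{lem:nonreal}(1), $I_s$ is therefore injective on distributions whenever $s$ is not real.

\begin{prp}\label{prp:cont}
Let the strip $S=\{\alpha<\re s<\alpha'\}$, $\alpha>1$, contain no resonance. Let $G:S\to H^k(SY)$ be holomorphic and polynomially bounded on closed substrips. Suppose that $I_sF(s)=G(s)$ on a nonempty open subset of $S$, with $F$ holomorphic there with values in $H^k(Y)$. Then for some $k'$, $F$ extends to a holomorphic map $S\to H^{k'}(Y)$ which is polynomially bounded on closed substrips.
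\end{prp}

\begin{proof}
Let $k'=k-N$, with $N$ as large as in the last two results. Let $S'$ be $S$ with the poles of $E$ removed. For $s\in S'$ the operator
$$
A(s)=(1-R(s),I_s):H^{k'}(Y)\to H^{k'}(Y)\oplus H^{k'}(SY)
$$
is injective and its first component is Fredholm. So it has a left inverse $B(s)$, which can be chosen holomorphic near any given point. The pair $(EG,G)$ is in the range of $A$ exactly where $(1-AB)(EG,G)=0$. By the identity theorem this holds throughout the connected set $S'$. The solution is unique, so it extends $F$ holomorphically to $S'$.

Let $s_0\in S$ be a pole. Iterating $F=EG+RF$ gives $F=F_1+F_2$, where $F_1$ is meromorphic at $s_0$ and $F_2=R^jF$. For large $j$, $F_2$ is holomorphic in a punctured disc with values in $H^N$. Then so is $I_sF_2=G-I_sF_1$, and its Laurent series has only finitely many negative powers. With $z=s-s_0$, Lemma~\ref{lem:nonreal}(1) gives
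$$
\|F_2\|_{L^2}\leq C|z|^{-N'}|\im z|^{-2}.
$$
On $|z|=\epsilon$ we have $|z^2-\epsilon^2|=2\epsilon|\im z|$. Integrating $z^i(z^2-\epsilon^2)^2F_2$ over this circle for large $i$, and letting $\epsilon\to0$, shows that $F_2$ has at most a pole.

Thus $F$ has at most a pole at $s_0$. Its leading coefficient would lie in the kernel of $I_{s_0}$, so there is no pole. The polynomial bound is Lemma~\ref{lem:nonreal}(2).
\end{proof}

\subsection{Resonances and refocusing}\label{sec:res}
We now prove Theorem~\ref{thm:res}. Let $\phi$ be a real resonant state at $s$. It is not constant, since $m_s(0)\neq0$. If $\phi$ is smooth, its spectral measure $\mu$ for $D$ is carried by $\pm(s+2\NN_0)$.

\begin{proof}[Proof of (1)]
Suppose that there are no conjugate points at distance less than $\pi$. Then $\phi$ is smooth by Proposition~\ref{prp:par}. We use a form of the Pestov identity. Let $v(t)=\cos^{s-2}t$, $\cX=\partial_t+X$, and
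$$
u(t)=\int_{-\pi/2}^tv(t')\,e^{(t'-t)X}\phi\,dt'.
$$
Then $\cX u=v\phi$ and $u(\pm\pi/2)=0$. The vertical and horizontal gradients satisfy \cite{PSU}
$$
[X,\nabla^{\rm v}]=-\nabla^{\rm h},\qquad[X,\nabla^{\rm h}]=\mathcal R\nabla^{\rm v},\qquad\operatorname{div}^{\rm v}\nabla^{\rm h}\phi=-(d-1)X\phi,
$$
where $\mathcal R$ is the curvature operator. So $W=\nabla^{\rm v}u$ solves $\cX^2W+\mathcal RW=-v\nabla^{\rm h}\phi$. The index form is nonnegative on segments of length $\pi$, and therefore
\begin{align*}
0&\leq\int\big(\|\cX W\|^2-\langle\mathcal RW,W\rangle\big)\,dt=(d-1)\int v\,\langle X\phi,u\rangle\,dt\\
&=-(d-1)\int\lambda\iint_{t'<t}v(t)v(t')\sin\lambda(t-t')\,dt'\,dt\,d\mu(\lambda).
\end{align*}
For $\lambda\in s+2\NN_0$, expand $v$ in the orthogonal system $e^{i\lambda't}$, $\lambda'\in s+2\mathbb Z$. Its coefficients $m_s(\lambda')/\pi$ vanish for $\lambda'\geq s$. So the double integral equals
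$$
\frac1\pi\sum_{\lambda'<s}\frac{m_s(\lambda')^2}{\lambda-\lambda'}>0.
$$
It is odd in $\lambda$, so the right hand side above is negative. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Let $T=q\pi$. We claim that $e^{TX}\phi=\pm\phi$. If $s$ is not an integer, $\phi$ is smooth and this follows from the support of $\mu$. If $s$ is an integer, \eqref{eq:m} shows that $\sin(\pi(\lambda-s)/2)$ is a polynomial multiple of $m_s(\lambda)$, which gives the claim for distributions as well.

If $\phi$ is smooth, choose $y$ with $\eta=d\phi(y)\neq0$. Otherwise choose $(y,\eta)$ in the wave front set of $\phi$. In both cases the claim shows that $\Phi_T(p^*\eta)$ annihilates the vertical space, at every point of $S_yY$. By \eqref{eq:jac}, the derivative of $\omega\mapsto\gamma_{y,\omega}(T)$ in the direction $\eta^\perp$ vanishes. This map is thus constant on the meridians joining $\pm\eta/|\eta|$, so it is a constant $y'$.

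Now $\Phi_T:S_yY\to S_{y'}Y$ is a continuous injection between spheres of the same dimension, so it is onto. Reversing time, every geodesic from $y'$ reaches $y$ at time $T$.
\end{proof}

\begin{proof}[Proof of (3)]
Normalize so that $\max|\phi|=\max\phi=1$. The smooth function
$$
\Psi=\frac{e^{\pi X}\phi-e^{-i\pi s}\phi}{i\sin\pi s}
$$
is twice the positive frequency part of $\phi$. Hence $\re\Psi=\phi$ and $\Psi\circ\Phi_\pi=e^{i\pi s}\Psi$. As $s$ is irrational, $|\Psi|\leq1$.

For each $\zeta$, the function $t\mapsto e^{-ist}\Psi(\Phi_t\zeta)$ is $\pi$-periodic and has no negative Fourier modes. It extends holomorphically to the upper half plane, with modulus at most $1$. Differentiating its logarithm and using the Cauchy--Riemann equations, we find that wherever $|\Psi|=1$,
\begin{equation}\label{eq:julia}
X\Psi=i\Theta\Psi\ \text{ with }\Theta\geq s,\qquad\re(X^2\Psi/\Psi)\leq-s^2.
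\end{equation}
In particular the points where $\phi=\pm1$ are nondegenerate extrema.

Let $m$ be the number of points where $\phi=1$, and let $\Lambda_0$ be the union of the fibers of $SY$ over them. Let $\Lambda_j=\Phi_{j\pi}\Lambda_0$, $j\in\mathbb Z$, and let $\Lambda$ be the closure of $\bigcup_j\Lambda_j$. On $\Lambda$ we have $\Psi=e^{i\vartheta}$, $\phi=\cos\vartheta$ and $X\phi=-\Theta\sin\vartheta$, with $\vartheta=j\pi s$ on $\Lambda_j$. We claim that at points $(y,\omega)\in\Lambda$ with $\sin\vartheta\neq0$,
\begin{equation}\label{eq:normal}
\omega=-\operatorname{sgn}(\sin\vartheta)\,\nabla\phi/|\nabla\phi|.
\end{equation}
Since $|\nabla\phi|\geq s|\sin\vartheta|$ there, by continuity it suffices to consider $\Lambda_j$, $j\neq0$. As $\phi$ is constant on $\Lambda_j$, the covector $\Phi_{-j\pi}(p^*d\phi)$ annihilates the vertical space. By \eqref{eq:jac}, the vertical vector $(\nabla\phi)^\perp$ is tangent to $\Lambda_j$. If it were nonzero somewhere, $\Lambda_j$ would contain a whole meridian joining $\pm\nabla\phi/|\nabla\phi|$. But $X\phi$ changes sign on such a meridian and has a fixed sign on $\Lambda_j$. This proves \eqref{eq:normal}.

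It follows that $p$ maps $\Lambda_j$, $j\neq 0$, homeomorphically onto $m$ components of $\{\phi=\cos j\pi s\}$. When $\cos j\pi s$ is close to $1$, this level set consists of exactly $m$ small spheres. Hence the part of $\Lambda$ where $|\vartheta|<\epsilon$ consists of $\Lambda_0$ and all the vectors \eqref{eq:normal} over the small spheres around the maxima. Morse coordinates identify it with $m$ copies of $(-\epsilon,\epsilon)\times S^{d-1}$. Its translates under the maps $\Phi_{j\pi}$ cover $\Lambda$, so $\Lambda$ is a compact topological $d$-manifold.

By \eqref{eq:normal}, $p$ is injective on $\Lambda\cap\{0<\vartheta<\pi\}$. The image is open by invariance of domain, and it is closed in the connected set $\{|\phi|<1\}$. So it is all of this set, and $\nabla\phi\neq0$ there. Thus every critical point of $\phi$ is a nondegenerate extremum. As $d\geq2$ there are exactly two, and $Y$ is a sphere by Reeb's theorem. Finally, take for $y$ the maximum point and for $T_j$ multiples of $\pi$ with $\cos sT_j\to1$.
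\end{proof}

It remains to consider the round sphere of radius $r_0$. The kernel of $I_s$ is closed and rotation invariant. If it is nontrivial, it contains all spherical harmonics of some degree $j$, among them $(y_1+iy_2)^j$. On a suitable great circle this is a nonzero multiple of $\cos^j(t/r_0)$, which contains the frequency $0$ or $1/r_0$. As $m_s(0)\neq0$, we get $1/r_0\in s+2\NN_0$. Conversely, $y_1$ is then a resonant state. This completes the proof of Theorem~\ref{thm:res}.

\section{Injectivity of the X-ray transform}

\subsection{The geodesics near infinity}
Consider a geodesic tangent to $\{x=a\}$, with arclength $\tau$. Write $x=a\tilde x$ and $dt=a\tilde x^2d\tau$, and let $\mu/a$ be the $Y$-component of the momentum. With $|\mu|$ measured by $h_{a\tilde x}$, Hamilton's equations become
$$
\ddot{\tilde x}=-\tilde x|\mu|^2-\tfrac a2\tilde x^2\partial_x|\mu|^2,\qquad\dot y=\tfrac12\partial_\mu|\mu|^2,\qquad\dot\mu=-\tfrac12\partial_y|\mu|^2.
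$$
Initially $\tilde x=1$, $\dot{\tilde x}=0$ and $|\mu|=1$, and we label the initial position and direction by $\zeta\in SY$.

Extend $h_x$ smoothly to $x<0$. The system is then smooth down to $a=0$, where $\tilde x=\cos t$. By the Morse lemma, for small $a$ we can use a smooth parameter $\theta$ with $\tilde x=\cos\theta$. Thus
\begin{equation}\label{eq:I}
a\,If(a,\zeta)=\int_{-\pi/2}^{\pi/2}\cos^{-2}\theta\;f\big(a\cos\theta,\Gamma(a,\zeta,\theta)\big)\,w(a,\zeta,\theta)\,d\theta.
\end{equation}
Here $\Gamma$ and $w=dt/d\theta$ are smooth for small $a\geq0$ and $|\theta|\leq7/4$. They satisfy $\Gamma(a,\zeta,0)=p(\zeta)$, $\Gamma(0,\zeta,\theta)=\gamma_\zeta(\theta)$ and $w(0,\zeta,\theta)=1$.

It is convenient to work on whole cylinders. Given a small $a_0$, let $\tilde a=a\chi(a/a_0)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $\cI f$ be the right hand side of \eqref{eq:I} with $\tilde a$ in place of $a$ in $\Gamma$ and $w$. Then $\cI f=a\,If$ for $a<a_0$.

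Use $\ell=-\log x$ on $\RR\times Y$ and $\ell=-\log a$ on $\RR\times SY$, and write $\|\cdot\|_k$ for the Sobolev norms of these cylinders. With $L(\theta)=-\log\cos\theta$ we have $\cI(x^{\nu+2}u)=a^{\nu+2}K_\nu u$, where
$$
K_\nu u(\ell,\zeta)=\int_{-\pi/2}^{\pi/2}\cos^\nu\theta\;u\big(\ell+L(\theta),\Gamma(\tilde a,\zeta,\theta)\big)\,w(\tilde a,\zeta,\theta)\,d\theta.
$$
All $\ell$-derivatives of $\tilde a$ are $O(a_0)$. So the curves are uniformly $O(a_0)$-close in $C^\infty$ to those of the cone, whose operators we denote by $\cI^0$ and $K_\nu^0$. We write $K[\beta]$ for the operator in which $\cos^\nu\theta$ is replaced by $\beta(L(\theta))$.

\begin{lem}\label{lem:map}
The following bounds are uniform in small $a_0$.
\begin{enumerate}
\item For $\nu>-1$ and all $k$, the operators $K_\nu:H^k\to H^k$ and $a^{-1}(K_\nu-K^0_\nu):H^k\to H^{k-1}$ are bounded.
\item For $k\leq0$ and $\beta$ in the Schwartz class, $K[\beta]:H^k\to H^{k+1/2}$ has norm at most $C_k\int|\hat\beta(\tau)|\langle\tau\rangle^{2|k|+1}d\tau$.
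\end{enumerate}
\end{lem}

\begin{proof}
For fixed $\theta$, the integrand is a translation in $\ell$ followed by pullback by a uniformly smooth submersion. Since $\cos^\nu\theta$ is integrable, this gives the first bound in (1). The second follows by differentiating in $\tilde a$.

For (2) we have
$$
K[\beta]=\frac1{2\pi}\int\hat\beta(\tau)\,e^{-i\tau\ell}K_0e^{i\tau\ell}\,d\tau,
$$
so it suffices to bound $K_0$. Split $u$ into pieces $u_j$ supported in $|\ell-j|\leq1$. On $|\ell-i|\leq1$, only the pieces with $j\geq i-2$ contribute to $K_0u$. In the variables $x'=e^ix$ and $a'=e^ia$, these are integrated over a compact family of curves, smooth across $x'=0$, to which (F1) applies. Because $k\leq0$, duality shows that the $H^k$ norm of $u_j$ in the coordinates $(x',y)$ is at most $Ce^{(i-j)/2}\|u_j\|_k$. Now sum in $j$ using Young's inequality.
\end{proof}

Part (1) defines $If$ for the distributions in Theorem~\ref{thm:main}. For the next two subsections we fix such a distribution and cut it off to a neighborhood of $x=0$. Thus
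\begin{equation}\label{eq:hyp}
\begin{gathered}
f\in x^{\sigma_0}H^{k_0},\qquad\sigma_0>s_*,\qquad k_0\leq-1,\\
f=0\text{ for large }x,\qquad\cI f=0\text{ for small }a.
\end{gathered}
\end{equation}
These conditions do not depend on $a_0$. By Lemma~\ref{lem:map}(1), they imply
\begin{equation}\label{eq:data}
\cI f\in a^\sigma H^{k_0}\quad\text{for every }\sigma>1.
\end{equation}

\subsection{Decay in the sense of distributions}

\begin{prp}\label{prp:decay}
Assume \eqref{eq:hyp}. For every $\sigma$ there is $k$ such that $f\in x^\sigma H^k$.
\end{prp}

\begin{proof}
Suppose $f\in x^\sigma H^k$ with $\sigma\geq\sigma_0$ and $k\leq k_0$. By Lemma~\ref{lem:map}(1) and \eqref{eq:data},
$$
\cI^0f=\cI f-(\cI-\cI^0)f\in a^{\sigma'}H^{k-1}\quad\text{for }1<\sigma'\leq\sigma+1.
$$
So the Mellin transform $F(s)=\int x^{-s}f\,dx/x$ is holomorphic in $\re s<\sigma$, and the Mellin transform $G(s)$ of $\cI^0f$ is holomorphic in $1<\re s<\sigma+1$. Both take values in $H^{k-1}$ and are polynomially bounded on closed substrips. Where both are defined, $I_sF(s)=G(s)$.

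Apply Proposition~\ref{prp:cont} with $s_*<\alpha<\sigma$ and $\alpha'=\sigma+1$. Shifting the contour in the inversion formula gives $f\in x^{\sigma+1/2}H^{k'}$ for some $k'$. Now iterate.
\end{proof}

\subsection{Recovery of regularity}
The point of the next estimate is that $\nu_0$ does not depend on $k$.

\begin{prp}\label{prp:micro}
There is $\nu_0$, depending only on the link, with the following property. For $\nu\geq\nu_0$ and $k\leq-1$ there is $C$ such that, for all sufficiently small $a_0$,
\begin{equation}\label{eq:micro}
\|u\|_k\leq C\|K_\nu u\|_{k+1/2}+C\|u\|_{k-1/2},\qquad u\in H^k.
\end{equation}
\end{prp}

\begin{proof}
Let $K^T$ be $K_\nu$ with its amplitude multiplied by $\chi_0(L(\theta)-T)$, where $0\leq\chi_0\leq1$, $\chi_0=1$ on $(-\infty,0]$ and $\chi_0=0$ on $[1,\infty)$. By Lemma~\ref{lem:map}(2),
\begin{equation}\label{eq:ends}
\|K_\nu-K^T\|_{H^k\to H^{k+1/2}}\leq Ce^{-\nu T}.
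\end{equation}
For fixed $T$, the operators below are bounded uniformly along the cylinder, and their principal symbols are within $O(a_0)$ of those for the cone. Since $a_0$ is chosen last, we compute symbols on the cone.

Consider a geodesic passing through $(\ell,y)$ at parameter $\theta$, with direction $\omega\in S_yY$. It is conormal to $(\xi,\eta)$ if $\xi\tan\theta+\eta(\omega)=0$. The corresponding covector on $\RR\times SY$ is $(\xi,\rho)$, where $\rho=\Phi_{-\theta}\rho_0$ and $\rho_0=p^*\eta$ at $(y,\omega)$. As $\Phi_\theta$ preserves the Liouville measure, the symbol in (F2) for an amplitude $\beta(\theta)$ is
\begin{equation}\label{eq:symb}
2\pi\iint q(\xi,\rho)\,\beta(\theta)^2\,\delta\big(\xi\tan\theta+\eta(\omega)\big)\,d\omega\,d\theta.
\end{equation}

\emph{Step 1: the region $\xi\neq0$.} Let $A$ have order $k$, be translation invariant, and be microsupported in $\xi\neq0$. In this region $\rho(X)=-\xi\tan\theta$ determines $\theta$, so the Bolker condition holds for the whole of $K^T$. Take $B$ of order $k+\frac12$, microsupported in $\xi\neq0$ and elliptic outside a thin cone around $\xi=0$. Then $(BK^T)^*BK^T$ is pseudodifferential, with nonnegative symbol. On the microsupport of $A$, the values of $\theta$ near $0$ in \eqref{eq:symb} give an elliptic lower bound which is independent of $T$. G\aa rding's inequality and \eqref{eq:ends}, with $T$ large, show that for every $\epsilon>0$ and all small $a_0$,
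\begin{equation}\label{eq:step1}
\|Au\|_0\leq C\|K_\nu u\|_{k+1/2}+\epsilon\|u\|_k+C_\epsilon\|u\|_{k-1/2}.
\end{equation}

\emph{Step 2: the weight.} On $T^*SY\setminus0$ put
$$
H(\rho)=(2k+1)\int\kappa(t)\log|\Phi_t\rho|\,dt,
$$
where $\kappa\in C_c^\infty(\RR)$ and $\int\kappa=1$. Then $e^H$ is homogeneous of degree $2k+1$. The derivative of $\log|\rho|$ along the flow is bounded. So if $\|\kappa'\|_{L^1}$ is small enough, the second derivative of $H$ along the flow satisfies $|\ddot H|\leq1$.

For $\nu\geq1$ the function $t\mapsto H(\Phi_t\rho)+2\nu L(t)$ has second derivative at least $\nu\sec^2t$, and it tends to $\infty$ at $\pm\pi/2$. Let $t_*(\rho)$ be its minimum point and $\log q(\rho)$ its minimum value. Then $t_*$ and $q$ are smooth and homogeneous, of degrees $0$ and $2k+1$.

Fix $c\in(0,1)$ so that segments of length $10c$ in $Y$ contain no conjugate points. Take a finite partition $\sum_i\chi_i^2=1$ of $[-\pi/2,\pi/2]$ with $\chi_i$ supported in $|\theta-\theta_i|<c$. For each $i$ take a nonnegative partition of unity $\beta_{i0},\dots,\beta_{in_0}$ in $\theta$, with supports in intervals of length $10c$, such that $\beta_{i0}=1$ on $|\theta-\theta_i|\leq2c$. The number $n_0$ depends only on $c$. Write $K^T=\sum_jK_{ij}$ accordingly.

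Let $B_i$ have order $k+\frac12$, with principal symbol equal to $q^{1/2}\chi_i(t_*)$ at $\xi=0$. Then
\begin{equation}\label{eq:split}
\sum_i\|B_iK^Tu\|_0^2\geq\sum_i\Big(\frac12\|B_iK_{i0}u\|_0^2-n_0\sum_{j\geq1}\|B_iK_{ij}u\|_0^2\Big).
\end{equation}
By (F2), the right hand side is the quadratic form of a pseudodifferential operator of order $2k$.

\emph{Step 3: positivity at $\xi=0$.} For given $\rho_0$ and $\theta$, write
$$
\varphi(t)=H(\Phi_{t-\theta}\rho_0)+2\nu L(t),\qquad t_*=t_*(\Phi_{-\theta}\rho_0),\qquad\Delta=\varphi(\theta)-\varphi(t_*).
$$
Then $q(\rho)\cos^{2\nu}\theta=e^{H(\rho_0)}e^{-\Delta}$. By \eqref{eq:symb}, the symbol of the form in \eqref{eq:split} at $(0,\eta)$ is at least
\begin{equation}\label{eq:pos}
\frac{2\pi}{|\eta|}\int_{\omega\perp\eta}e^{H(\rho_0)}\Big(\frac12\int_{|\theta-t_*|\leq c,\ L(\theta)\leq T}e^{-\Delta}\,d\theta-n_0\int_{|\theta-t_*|>c}e^{-\Delta}\,d\theta\Big)\,d\omega.
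\end{equation}
Fix $\rho_0$ and define $\theta_0$ by $2\nu\tan\theta_0=-\dot H(\rho_0)$. From $\varphi'(t_*)=0$ and $|\ddot H|\leq1$ we get, for every $\theta$,
$$
|\tan t_*-\tan\theta_0|\leq2/\nu.
$$
In particular $\sec t_*\geq\frac12\sec\theta_0$ if $\nu\geq4$.

Suppose $|\tan\theta-\tan\theta_0|\leq1/\nu$. Then $|\varphi'(\theta)|\leq2$ and $|\theta-t_*|\leq3/\nu$, so $\Delta\leq6/\nu$ by convexity. These $\theta$ form an interval of length at least $(2\nu\sec^2\theta_0)^{-1}$. For fixed $k$ and $\nu$, they satisfy $L(\theta)\leq T$ once $T$ is large.

Suppose instead $|\theta-t_*|>c$. Taylor's formula and $\varphi''\geq\nu\sec^2$ give
$$
\Delta\geq\frac{c\nu}2\,\big|\tan(t_*\pm c/2)-\tan t_*\big|\geq\frac{c\nu}2\sin\frac c2\,\sec t_*\geq c'\nu\sec\theta_0,
$$
where $c'>0$ depends only on $c$.

So for $\nu\geq\max(6,3/c)$ the bracket in \eqref{eq:pos} is at least
$$
\frac1{4e\,\nu\sec^2\theta_0}-n_0\pi\,e^{-c'\nu\sec\theta_0}.
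$$
Since $\sec\theta_0\geq1$, this is positive for $\nu\geq\nu_0$, with $\nu_0$ depending only on $c$. Hence \eqref{eq:pos} is at least $c_1|\eta|^{2k}$, where $c_1>0$ is independent of large $T$.

\emph{Step 4: conclusion.} Choose $A$ as in Step 1, depending on $T$, so that adding $\|Au\|_0^2$ to the form in \eqref{eq:split} makes its symbol at least $\frac12c_1|(\xi,\eta)|^{2k}$ everywhere. For small $a_0$, G\aa rding's inequality gives
$$
\frac{c_1}4\|u\|_k^2\leq C_1\|K^Tu\|_{k+1/2}^2+\|Au\|_0^2+C_T\|u\|^2_{k-1/2},
$$
with $C_1$ independent of $T$. Fix $T$ so large that the error \eqref{eq:ends} can be absorbed. Then apply \eqref{eq:step1} with $\epsilon$ small.
\end{proof}

We pass from this a priori estimate to regularity by an interpolation argument of the kind introduced by \v Sne\u\i berg \cite{Sn}.

\begin{crl}\label{cor:reg}
Assume \eqref{eq:hyp}. Then $f\in x^\sigma H^{k_0-1}$ for every $\sigma$.
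\end{crl}

\begin{proof}
We may assume $\nu=\sigma-2\geq\nu_0$. Let $u=x^{-\sigma}f$, and let $k$ be the supremum of the orders $k'$ with $u\in H^{k'}$. By Proposition~\ref{prp:decay}, $k>-\infty$. Suppose $k<k_0-\frac12$, and choose $a_0$ so that \eqref{eq:micro} holds. By \eqref{eq:data}, $K_\nu u\in H^{k_0}$.

On either cylinder let $P$ be the square root of one plus the Laplacian, and let $W=P(1+\epsilon^2P^2)^{-1}$. Uniformly in $\epsilon$,
\begin{align*}
\|W^{-1}v\|_k&\simeq\|v\|_{k-1}+\epsilon^2\|v\|_{k+1},\\
\|Wv\|_k&\simeq\inf_{v=v_1+v_2}\big(\|v_1\|_{k+1}+\epsilon^{-2}\|v_2\|_{k-1}\big).
\end{align*}
So Lemma~\ref{lem:map}(2), at the orders $k\pm1$, bounds $W^zK_\nu W^{-z}:H^k\to H^{k+1/2}$ uniformly in $\epsilon$ on the lines $\re z=\pm1$. By the three lines theorem and the Schwarz lemma, this operator differs from $K_\nu$ by $O(|z|)$ for small $z$.

Hence for some small $\delta>0$, independent of $\epsilon$, the estimate \eqref{eq:micro} also holds for $W^\delta K_\nu W^{-\delta}$. Since $u\in H^{k-\delta}$, we have $W^\delta u\in H^k$, and therefore
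$$
\|W^\delta u\|_k\leq C\|K_\nu u\|_{k+\delta+1/2}+C\|u\|_{k+\delta-1/2}.
$$
The right hand side is finite if $\delta$ is small. Letting $\epsilon\to0$ gives $u\in H^{k+\delta}$, a contradiction.
\end{proof}

\subsection{A Carleman estimate}

\begin{prp}\label{prp:carl}
For each $k\leq0$ there are $\nu_1$, $N$ and $C$ such that, for all sufficiently small $a_0$ and all $\nu\geq\nu_1$,
$$
\|u\|_k\leq C\nu^N\|K_\nu u\|_{k+1/2},\qquad u\in H^k.
$$
The same estimate holds for $K_\nu^0$.
\end{prp}

\begin{proof}
Let $\hbar=\nu^{-1/2}$. For $0<\delta\leq1$ give $\RR\times Y$ the metric $\delta^{-4}d\ell^2+\delta^{-2}h_0$. Scale $\RR\times SY$ in the same way, leaving the fibers of unit size. These metrics have uniformly bounded geometry, and both volume forms scale by the same factor. Let $H^k_\delta$ be the corresponding Sobolev spaces, normalized with the unscaled measures. For $\delta\geq\hbar$, the norms of $H^k_\delta$ and $H^k_\hbar$ differ by a factor of at most $C(\delta/\hbar)^{2|k|}$.

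Put $\theta=\delta t$, with $t$ bounded. In normal coordinates for the $\delta$-metric, our curves are $O(\delta+a_0)$-close in $C^\infty$ to the parabolas
\begin{equation}\label{eq:par}
t\mapsto(\ell+t^2/2,\;y+t\omega),\qquad(\ell,y,\omega)\in\RR\times\RR^d\times S^{d-1}.
\end{equation}
For $|t|\simeq1$, each derivative of $\cos^\nu(\delta t)$ is $O(e^{-c(\delta/\hbar)^2})$.

Let $\cT=\hbar^{-1}K_\nu$, and decompose its amplitude dyadically in $|\theta|$, starting with $|\theta|\lesssim\hbar$. Fix a small $\delta_0$. By (F1) at scale $\delta$ and the comparison of norms, the piece with $|\theta|\simeq\delta$, $\hbar\leq\delta\leq\delta_0$, has norm at most
$$
C(\delta/\hbar)^Ne^{-c(\delta/\hbar)^2}
$$
from $H^k_\hbar$ to $H_\hbar^{k+1/2}$. This holds for every real $k$. The remaining piece, where $|\theta|\gtrsim\delta_0$, has norm $O(\nu^Ne^{-c\nu})$ for $k\leq0$, by Lemma~\ref{lem:map}(2).

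Write $\cT=\cT'+\cT''$, where $\cT'$ consists of the pieces with $\delta\leq R\hbar$, and $R$ is a large power of $2$ with $R\hbar\leq\delta_0$. With constants independent of $R$, we obtain
\begin{equation}\label{eq:tail}
\|\cT''\|_{H^k_\hbar\to H_\hbar^{k+1/2}}\leq Ce^{-cR^2},\qquad\|\cT'^*\|_{H_\hbar^{k+1/2}\to H_\hbar^{k+1}}\leq C.
\end{equation}

The model for $\cT$ is the transform $\cT_\infty$ over the parabolas \eqref{eq:par} with weight $e^{-t^2/2}$. For each $\omega$ it is the Fourier multiplier
$$
\sqrt{2\pi}\,(1-i\xi)^{-1/2}\exp\Big(-\frac{(\eta\cdot\omega)^2}{2(1-i\xi)}\Big).
$$
So $\cT_\infty^*\cT_\infty$ is the multiplier
$$
\frac{2\pi}{\langle\xi\rangle}\int_{S^{d-1}}e^{-(\eta\cdot\omega)^2/\langle\xi\rangle^2}\,d\omega\geq c\,\langle(\xi,\eta)\rangle^{-1}.
$$
The inequality uses $d\geq2$. The dyadic estimates apply to the model too. Hence its truncation $\cT_R$ satisfies the same lower bound, with a constant independent of large $R$.

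Fix $R$. By (F2), $\cT'^*\cT'$ is a pseudodifferential operator of order $-1$ for the $\hbar$-metric. Its symbol bounds are uniform, and its kernel is supported within a bounded distance of the diagonal. On balls of any fixed radius, its full symbol in normal coordinates converges to that of $\cT_R^*\cT_R$ as $\hbar+a_0\to0$, uniformly in the center.

Take a quadratic partition of unity with bounded overlap, supported in balls of a large radius $R'$ and with derivatives $O(1/R')$. The commutators with $\cT'^*\cT'$ contribute $O(1/R')$ in total. Apply the model bound on each ball and sum, choosing first $R'$ large and then $\hbar+a_0$ small. This gives
$$
\|u\|_{H^k_\hbar}\leq C\|\cT'^*\cT'u\|_{H_\hbar^{k+1}},
$$
with $C$ independent of $R$. By \eqref{eq:tail},
$$
\|u\|_{H^k_\hbar}\leq C\|\cT u\|_{H_\hbar^{k+1/2}}+Ce^{-cR^2}\|u\|_{H^k_\hbar}.
$$
Fix $R$ large enough to absorb the last term, and return to the unscaled norms.
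\end{proof}

\begin{crl}\label{cor:carl}
Let $k\leq0$, let $a_0$ be as in Proposition~\ref{prp:carl}, and let $x_1\leq a_0$. If $f\in x^\sigma H^k$ for all $\sigma\geq2$ and $\cI f=0$ for $a<x_1$, then $f=0$ for $x<x_1$.
\end{crl}

\begin{proof}
By Lemma~\ref{lem:map}(2), $\cI f\in a^2H^{k+1/2}$. Let $x_3<x_2<x_1$. The support of $\cI f$ and Proposition~\ref{prp:carl} give
$$
\|x^{-\sigma}f\|_k\leq C\sigma^N\|a^{-\sigma}\cI f\|_{k+1/2}\leq C\sigma^{N'}x_2^{-\sigma}.
$$
So the pairing of $f$ with a test function supported in $x<x_3$ is $O(\sigma^{N''}(x_3/x_2)^\sigma)$. Let $\sigma\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}
We first show that $s_*<\infty$. Let $s$ be a resonance beyond the poles of $E$, so that its state $\phi$ is smooth. Let $u=\chi(\epsilon\ell)\phi(y)$, with $0\neq\chi\in C_c^\infty(\RR)$. Then $\|u\|_0\simeq\epsilon^{-1/2}$, whereas $I_s\phi=0$ gives $\|K^0_{s-2}u\|_{1/2}=O(\epsilon^{1/2})$. By Proposition~\ref{prp:carl} with $k=0$, we must have $s-2<\nu_1$.

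Fix an $a_0$ for which Proposition~\ref{prp:carl} holds with $k=0$. Let $x_0\leq a_0$, and let $f$ be as in the theorem. A cutoff of $f$ satisfies \eqref{eq:hyp}. By Corollary~\ref{cor:reg} it lies in $x^\sigma H^{k_0-1}$ for all $\sigma$. Corollary~\ref{cor:carl}, applied with a smaller $a_0$ suited to this order, shows that $f$ vanishes near $x=0$.

Let $x_1\leq x_0$ be maximal such that $f=0$ for $x<x_1$, and suppose that $x_1<x_0$. Geodesics with $a$ close to $x_1$ meet the support of $f$ only for small $\theta$. Hence $T_\beta f=0$ for a cutoff $\beta$ equal to $1$ near $a=x_1$, $\theta=0$, and supported in a short interval of $\theta$. Since $d\geq2$, every covector annihilates some direction tangent to a level set of $x$. By (F2), $T_\beta^*T_\beta$ is therefore elliptic near $\{x=x_1\}$, and $f$ is smooth there.

Now apply Corollary~\ref{cor:carl} with $k=0$ to a cutoff of $f$ which is smooth and equals $f$ slightly beyond $x_1$. It shows that $f$ vanishes slightly beyond $x_1$, a contradiction. Thus $f=0$ on $\{x<x_0\}$.

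Finally, if $1<\sigma<s_*$ there is a resonance $s>\sigma$, with a state $\phi\in H^k(Y)$ for some $k$. On the exact cone, $x^s\phi$ lies in $x^\sigma H_b^k$ near $x=0$, and its X-ray transform $a^{s-1}I_s\phi$ vanishes. This proves the last assertion.\qed

\end{document}
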